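\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Cset{\mathbb{C}}
\def\Rset{\mathbb{R}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spectral Stability of Bifurcated Solitary Waves]{A Flux Argument for the Spectral Stability Problem of Bifurcated Solitary Waves in Coupled Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Yagasaki and Yamazoe determined what happens to embedded eigenvalues and embedded threshold resonances when a two-component solitary wave of coupled nonlinear Schr\"odinger equations bifurcates from a one-component wave.
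Their proof expands an Evans function to second order, case by case.
We give one short proof for all the cases.
It uses only continuity in the closed right half plane: the sign of the flux at infinity and the Poincar\'e--Miranda theorem produce the unstable eigenvalue, and Fatou's lemma excludes such eigenvalues in the other cases.
As an example, we recover the instability of the sign-changing waves of the cubic system without hypergeometric summation formulas.
\end{abstract}
\maketitle


\section{Introduction}

This paper is concerned with the coupled nonlinear Schr\"odinger (CNLS) equations
\begin{align}
\begin{aligned}
&\i\partial_tu+\partial_x^2u+\partial_1F(|u|^2,|v|^2;\mu)u=0,\\
&\i\partial_tv+\partial_x^2v+\partial_2F(|u|^2,|v|^2;\mu)v=0
\end{aligned}
\label{eqn:CNLS}
\end{align}
on the line, where $F$ is real-valued and $\mu\in\Rset$ is a parameter.
Fix $\omega,s>0$.
A solitary wave $(u,v)=(\e^{\i\omega t}U(x),\e^{\i st}V(x))$ is given by a real solution of
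\begin{align}
\begin{aligned}
&-U''+\omega U-\partial_1F(U^2,V^2;\mu)U=0,\\
&-V''+sV-\partial_2F(U^2,V^2;\mu)V=0
\end{aligned}
\label{eqn:UV}
\end{align}
that is homoclinic, i.e., tends to zero as $x\to\pm\infty$.
At special values of $\mu$, solutions with a small $V$-component branch off from a \emph{fundamental} solution $(U_0,0)$.
The linearization at the fundamental wave may have eigenvalues and resonances inside its essential spectrum, and the stability of the new waves depends on where these go.

Bl\'azquez-Sanz and Yagasaki \cite{BlYa12} detected such bifurcations by Melnikov's method.
Grillakis \cite{Gr90} showed that embedded eigenvalues of negative energy are structurally unstable.
For excited states of a scalar equation in $\Rset^3$, Tsai and Yau \cite{TsYa02} constructed the resulting unstable eigenvalue.
They reduced the problem to a scalar equation, computed its second-order term (the Fermi golden rule), and applied the contraction principle with the help of derivative estimates for the resolvent.
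Cuccagna et al.\ \cite{CPV05} treated both signs of the energy in $\Rset^3$ by continuing the resolvent analytically, and Cuccagna and Pelinovsky \cite{CuPe05} studied the endpoints of the essential spectrum.
For CNLS equations, Pelinovsky and Yang \cite{PeYa05} described the generic picture by an index count and formal expansions, while Li and Promislow \cite{LiPr00} analyzed a birefringent model with the Evans function.

Yagasaki and Yamazoe \cite{YaYa20} obtained rigorous and explicit criteria for \eqref{eqn:CNLS}.
Their main result, on the embedded spectrum, is divided into four statements, Theorems~2.9, 2.11, 2.13, and 2.14, of which the second is the instability criterion.
Its proof (Sections~4.3, 4.4, 6.3--6.6 and Appendix~A there) continues the Evans function across the essential spectrum, inverts $8\times8$ fundamental matrices, differentiates the Evans function twice in the bifurcation parameter, and extracts a sign from scattering matrices.
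Three situations involving branch points need further calculations on Riemann surfaces.

In this paper we prove the four statements together, with none of these steps.
As in \cite{TsYa02}, we reduce the eigenvalue problem to a scalar equation $h(\lambda,\epsilon)=0$ and stay in the right half plane.
The simplification is that $h$ is never differentiated or continued, and its second-order term need not be evaluated.
On the imaginary axis, $\Re h$ is exactly the flux of a solution at infinity, so its sign is known in advance.
This sign keeps the zeros of $h$ off the axis, and it is also the boundary condition that forces a zero in the unstable case.
Since only continuity is used, branch points need no separate treatment.
The ingredients are classical: Sommerfeld's radiation condition with its flux identity, Schmidt's rank-one correction, and the vanishing of the Krein form on unstable eigenfunctions (see, e.g., Chapter~7 of \cite{KaPr13}).
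No result of \cite{YaYa20} is used.

Two comments on the scope are needed.
First, the printed statement of Theorem~2.14 of \cite{YaYa20} omits a nondegeneracy condition on which its proof relies.
We include that condition; see Remark~\ref{rmk:scope}.
Second, we do not revisit the results of \cite{YaYa20} on orbital stability, which apply the theory of \cite{GSS90}, or those on isolated eigenvalues and the endpoints of the essential spectrum, which follow there from symmetry in a few lines.

The paper is organized as follows.
Section~2 contains the assumptions and results.
In Section~3 we construct the bifurcated waves, and in Section~4 we collect three facts on outgoing solutions.
The main theorem is proved in Section~5 and applied to the cubic nonlinearity in Section~6.


\section{Main Results}

We write $\langle f,g\rangle=\int_\Rset f\cdot g\,\d x$ for the \emph{bilinear} pairing, $\|\cdot\|$ for the $L^2$ norm, and $*$ for complex conjugation.

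\subsection{Bifurcated Solitary Waves}

Our assumptions are those of \cite{YaYa20}.
\begin{itemize}
\item[\textbf{(A1)}]
$F$ is $C^3$, the functions $F,\partial_1F,\partial_2F$ vanish at $(0,0;\mu)$, and $F(\zeta,0;\mu)$ does not depend on $\mu$.
\item[\textbf{(A2)}]
System \eqref{eqn:UV} has a homoclinic solution $(U_0,0)$ with $U_0\not\equiv0$ even.
\item[\textbf{(A3)}]
The operator $L_2=-\partial_x^2+s-\partial_2F(U_0^2,0;0)$ annihilates a real function $V_1\not\equiv0$ that tends to zero as $x\to\pm\infty$.
\end{itemize}
With the derivatives of $F$ evaluated at $(U_0^2,0;0)$, put
\[
L_1=-\partial_x^2+\omega-\partial_1F-2U_0^2\,\partial_1^2F,\qquad
a=U_0V_1\,\partial_1\partial_2F.
\]
The kernel of $L_1$ is spanned by the odd function $U_0'$, so $L_1U_2=aV_1$ has a unique even solution $U_2\in H^2$.
Let
\[
\bar a_2=-\langle\partial_2\partial_\mu F,V_1^2\rangle,\qquad
\bar b_2=-2\langle aV_1,U_2\rangle-\langle\partial_2^2F,V_1^4\rangle.
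\]

\begin{prop}\label{prop:bif}
Assume {\rm\textbf{(A1)}--\textbf{(A3)}} and $\bar a_2\ne0$.
For small $\epsilon>0$, system \eqref{eqn:UV} has a homoclinic solution $(U_\epsilon,V_\epsilon)$ at $\mu=\mu_\epsilon$ such that, uniformly in $x$,
\begin{align}
U_\epsilon=U_0+\epsilon^2U_2+O(\epsilon^4),\quad
V_\epsilon=\epsilon V_1+O(\epsilon^3),\quad
\mu_\epsilon=-\frac{\bar b_2}{\bar a_2}\epsilon^2+O(\epsilon^4).
\label{eqn:branch}
\end{align}
\end{prop}

For $\bar b_2\neq0$, the solutions $(U_\epsilon,\pm V_\epsilon)$ form the pitchfork of Theorem~2.2 of \cite{YaYa20}.
Proposition~\ref{prop:bif} is proved in Section~3.
From now on its hypotheses are in force, and $(U_\epsilon,V_\epsilon)$ is any family of homoclinic solutions satisfying \eqref{eqn:branch}.

\subsection{Embedded Eigenvalues and Resonances}

Let $M=\diag(\omega,\omega,s,s)$ and $\Sigma=\diag(1,-1,1,-1)$, and let $Q$ be the $2\times2$ matrix with all entries equal to one.
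The linearization of \eqref{eqn:CNLS} at the bifurcated wave, in the variables $(u,u^*,v,v^*)$, is the operator $\mathscr L_\epsilon=-\i\Sigma(-\partial_x^2+M-B_\epsilon)$ with domain $H^2(\Rset,\Cset^4)$.
Here
\[
B_\epsilon=\begin{pmatrix}
\partial_1F\,I_2+U_\epsilon^2\,\partial_1^2F\,Q&U_\epsilon V_\epsilon\,\partial_1\partial_2F\,Q\\
U_\epsilon V_\epsilon\,\partial_1\partial_2F\,Q&\partial_2F\,I_2+V_\epsilon^2\,\partial_2^2F\,Q
\end{pmatrix},
\]
with the derivatives of $F$ evaluated at $(U_\epsilon^2,V_\epsilon^2;\mu_\epsilon)$.
This matrix is real and symmetric, its limit $B_0$ is block diagonal, and its term of first order in $\epsilon$ is
\[
W=a(x)\begin{pmatrix}0&Q\\Q&0\end{pmatrix}.
\]
The eigenvalue problem $\mathscr L_\epsilon\psi=\lambda\psi$ reads
\begin{align}
T(\lambda,\epsilon)\psi:=-\psi''+(M-\i\lambda\Sigma)\psi-B_\epsilon\psi=0.
\label{eqn:evp}
\end{align}
If $\psi$ solves it at $\lambda$, then $\psi^*$ solves it at $-\lambda^*$, and $(\psi_2,\psi_1,\psi_4,\psi_3)^*$ solves it at $\lambda^*$.
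So it suffices to work in the closed half plane $\Pi=\{\Re\lambda\ge0\}$.
There we write $M-\i\lambda\Sigma=N^2$ with $N=\diag(\nu_1,\ldots,\nu_4)$, where
\[
\nu_1=\sqrt{\omega-\i\lambda},\quad\nu_2=\sqrt{\omega+\i\lambda},\quad
\nu_3=\sqrt{s-\i\lambda},\quad\nu_4=\sqrt{s+\i\lambda}
\]
are continuous on $\Pi$ and have positive real parts when $\Re\lambda>0$.

\begin{dfn}
A $C^2$ function $\psi$ is \emph{outgoing} at $\lambda\in\Pi$ if it is bounded and
\begin{align}
\psi'\pm N\psi\to0\quad\text{as }x\to\pm\infty.
\label{eqn:rad}
\end{align}
\end{dfn}

Every eigenfunction with $\lambda\in\Pi$ is outgoing.
We consider the following conditions at a point $\lambda_0\in\i\Rset$.
The numbering of the cases is taken from \cite{YaYa20}.
\begin{itemize}
\item[\textbf{(H1)}]
The outgoing solutions of $T(\lambda_0,0)\psi=0$ are the multiples of one real function $\varphi\not\equiv0$, and one of the following holds:
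\begin{itemize}
\item[(III)] $\omega<s$, $\lambda_0\in\i(\omega,s)$, and $\varphi=(0,0,0,\varphi_4)$;
\item[(IV)] $\lambda_0\in\i(-\infty,-\omega)$ and $\varphi=(0,0,0,\varphi_4)$;
\item[(V)] $\omega<s$, $\lambda_0=\i s$, and $\varphi=(0,0,0,\varphi_4)$;
\item[(VI)] $s<\omega$, $\lambda_0=\i\omega$, and $\varphi=(\varphi_1,\varphi_2,0,0)$ with $\varphi_2\notin L^2$.
\end{itemize}
\item[\textbf{(H2)}]
$\langle W\varphi,\chi\rangle\ne0$ for some bounded solution $\chi$ of $T(\lambda_0,0)\chi=0$.
\end{itemize}

\begin{thm}\label{thm:main}
Assume {\rm\textbf{(H1)}}.
There is a disk $D$ centered at $\lambda_0$ such that the following hold for all sufficiently small $\epsilon>0$.
\begin{enumerate}
\item[(i)]
Under {\rm\textbf{(H2)}}, equation \eqref{eqn:evp} has no nonzero outgoing solution for $\lambda\in D\cap\i\Rset$.
In particular, $\mathscr L_\epsilon$ has no eigenvalue there.
\item[(ii)]
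In case {\rm(IV)}, under {\rm\textbf{(H2)}}, $\mathscr L_\epsilon$ has an eigenvalue $\lambda=\lambda_0+O(\epsilon^2)$ with $\Re\lambda>0$.
\item[(iii)]
In cases {\rm(III)}, {\rm(V)}, and {\rm(VI)}, $\mathscr L_\epsilon$ has no eigenvalue in $D\setminus\i\Rset$.
\end{enumerate}
\end{thm}

To put this in the form given in \cite{YaYa20}, we recall the notation used there.
Let $e_1,\ldots,e_4$ be the standard basis of $\Cset^4$.
The Jost solutions $\psi_j^\pm$ of \eqref{eqn:evp} satisfy
\[
\e^{\pm\nu_jx}\bigl(\psi_j^\pm,\partial_x\psi_j^\pm\bigr)\to(e_j,\mp\nu_je_j)\quad\text{as }x\to\pm\infty.
\]
The Evans function $E(\lambda,\epsilon)$ is the determinant of their Cauchy data, and a zero of $E$ that is not an eigenvalue is called a resonance pole.
At $\epsilon=0$, equation \eqref{eqn:evp} splits into subsystems (A), (B), and (C) for $(\psi_1,\psi_2)$, $\psi_4$, and $\psi_3$, respectively.
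Each Jost solution is taken in its own subsystem, and $E=E_\mathrm{A}E_\mathrm{B}E_\mathrm{C}$.
With the Wronskian $[\psi,\chi]=\psi'\cdot\chi-\psi\cdot\chi'$, the quantities in the hypotheses of \cite{YaYa20} are
\[
\Delta_j=\tfrac12[\psi_j^-,\psi_j^+],\qquad
\mathcal I_j=\langle W\psi_4^-,\psi_j^-\rangle,\qquad j=1,2,
\]
evaluated at $(\lambda_0,0)$.
If $\{j,k\}=\{1,2\}$, $\nu_k>0$, and $\nu_j\notin\Rset$, then $\psi_j^-$ is determined only modulo $\psi_k^-$.
When $\Delta_k\ne0$, it is fixed by requiring
\begin{align}
[\psi_j^-,\psi_k^+]=0.
\label{eqn:normal}
\end{align}
In part (iv) below, $\psi_2^-$ is instead taken to be a multiple of $(\hat p,\hat q,0,0)$.

\begin{cor}[Theorems 2.9, 2.11, 2.13, and 2.14 of \cite{YaYa20}]\label{cor:YY}
In {\rm(i)--(iii)} suppose that $E_\mathrm{B}(\lambda_0)=0$ and $E_\mathrm{A}(\lambda_0)E_\mathrm{C}(\lambda_0)\ne0$.
The following hold for small $\epsilon>0$, where ``near'' refers to a neighborhood independent of $\epsilon$.
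\begin{enumerate}
\item[(i)]
If $\omega<s$, $\lambda_0\in\i(\omega,s)$, and $\Delta_1\mathcal I_2\ne0$, then $\mathscr L_\epsilon$ has no eigenvalue near $\lambda_0$.
\item[(ii)]
If $\lambda_0\in\i(-\infty,-\omega)$ and $\Delta_2\mathcal I_1\ne0$, then $\mathscr L_\epsilon$ has an eigenvalue $\lambda=\lambda_0+O(\epsilon^2)$ with $\Re\lambda>0$.
\item[(iii)]
If $\omega<s$, $\lambda_0=\i s$, and $\Delta_1\mathcal I_2\ne0$, then $\mathscr L_\epsilon$ has no eigenvalue near $\i s$, and $\i s$ is not a resonance pole.
\item[(iv)]
Let $s<\omega$ and $\lambda_0=\i\omega$.
Suppose that $E_\mathrm{A}$ has a simple zero at $\lambda_0$ in the local variable $\gamma=\nu_2$, that $E_\mathrm{B}(\lambda_0)E_\mathrm{C}(\lambda_0)\ne0$, and that {\rm(A)} has a solution $(\hat p,\hat q)$ at $\lambda_0$ with $\hat p$ tending to zero and $\hat q$ tending to finite nonzero limits as $x\to\pm\infty$.
If $\mathcal I_2\ne0$, then $\mathscr L_\epsilon$ has no eigenvalue near $\pm\i\omega$, and $\pm\i\omega$ are not resonance poles.
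\end{enumerate}
\end{cor}

Theorem~\ref{thm:main} and Corollary~\ref{cor:YY} are proved in Section~5.

\begin{rmk}\label{rmk:scope}\
\begin{enumerate}
\item[(i)]
The condition $\mathcal I_2\ne0$ in part {\rm(iv)} is missing from the statement of Theorem~2.14 of \cite{YaYa20}.
The proof given there needs it, because the leading term in its Lemma~6.10 vanishes when $\mathcal I_2=0$, and the condition is checked in Lemma~7.10\,(iii) when that theorem is applied.
We therefore regard it as one of the hypotheses.
Without it, we prove only that there is no eigenvalue off the imaginary axis near $\pm\i\omega$.
\item[(ii)]
Theorem~\ref{thm:main} does not require $\Delta_k\ne0$, $\bar b_2\ne0$, or $\partial_\omega\|U_0\|^2>0$.
\end{enumerate}
\end{rmk}


\section{Bifurcations and the Linearized Potential}

\subsection{Proof of Proposition~\ref{prop:bif}}

We use the rescaling of Crandall and Rabinowitz \cite{CrRa71}.

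\begin{proof}[Proof of Proposition~\ref{prop:bif}]
The kernel of $L_2$ is one-dimensional, so $V_1$ is even or odd.
With $V=\epsilon Z$ and $\theta=\epsilon^2$, system \eqref{eqn:UV} becomes
\[
-U''+\omega U-\partial_1F(U^2,\theta Z^2;\mu)U=0,\quad
-Z''+sZ-\partial_2F(U^2,\theta Z^2;\mu)Z=0.
\]
We seek $U\in H^2$ even and $Z\in H^2$ of the same parity as $V_1$, with $Z-V_1\perp V_1$.
The left-hand sides define a $C^2$ map into the $L^2$ functions of these parities.
Its derivative in $(U,Z,\mu)$ at $(U_0,V_1,0)$ and $\theta=0$ is
\[
(\dot U,\dot Z,\dot\mu)\mapsto\bigl(L_1\dot U,\ L_2\dot Z-2a\dot U-\dot\mu\,V_1\,\partial_2\partial_\mu F\bigr).
\]
This is invertible, because $L_1$ is invertible on even functions, $L_2$ is invertible on $V_1^\perp$, and $\bar a_2\ne0$.
The implicit function theorem gives a $C^2$ curve of solutions parametrized by $\theta$.
The above map sends the tangent of this curve at $\theta=0$ to $(aV_1,V_1^3\,\partial_2^2F)$.
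Thus $\dot U=U_2$, and pairing the second component with $V_1$ gives $\bar a_2\dot\mu+\bar b_2=0$.
\end{proof}

\subsection{Estimate of the Potential}

Fix $\rho>0$ with $4\rho^2<\min\{\omega,s\}$.

\begin{lem}\label{lem:B}
For small $\epsilon$ we have
\begin{align}
|B_0|+|W|\le C\e^{-2\rho|x|},\qquad
|B_\epsilon-B_0-\epsilon W|\le C\epsilon^2\e^{-2\rho|x|}.
\label{eqn:B}
\end{align}
\end{lem}

\begin{proof}
The functions $U_0$, $V_1$, $U_\epsilon$, and $V_\epsilon/\epsilon$ are uniformly bounded and tend to zero at infinity.
Each solves an equation $y''=q(x)y$ with $q\ge4\rho^2$ outside a fixed interval.
By the maximum principle they are $O(\e^{-2\rho|x|})$, uniformly in $\epsilon$.
Hence $U_\epsilon^2-U_0^2$, $V_\epsilon^2$, and $U_\epsilon V_\epsilon-\epsilon U_0V_1$ are $O(\epsilon^2\e^{-2\rho|x|})$.
By \textbf{(A1)}, the entries of the diagonal blocks of $B_\epsilon$ have the form $U_\epsilon^2f_1+V_\epsilon^2f_2$ and the others have the form $U_\epsilon V_\epsilon f_3$, where the $f_k$ are $C^1$ functions of $(U_\epsilon^2,V_\epsilon^2,\mu_\epsilon)=(U_0^2,0,0)+O(\epsilon^2)$.
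This gives \eqref{eqn:B}.
\end{proof}


\section{Outgoing Solutions}

Let $X$ and $Y$ be the Banach spaces of continuous functions with the norms $\sup\e^{-\rho|x|}|\psi|$ and $\sup\e^{\rho|x|}|f|$, respectively.
By \eqref{eqn:B}, $B_\epsilon=B_0+\epsilon W+O(\epsilon^2)$ as bounded operators from $X$ to $Y$.

\subsection{Amplitudes and Flux}

\begin{lem}\label{lem:free}
Let $\psi$ be outgoing, with $f=-\psi''+N^2\psi\in Y$.
\begin{enumerate}
\item[(i)]
If $\Re\nu_j>0$, then $\psi_j\in H^2$, and $\psi_j$ depends continuously in $L^2$ on $(\nu_j,f)$.
\item[(ii)]
If $\nu_j\in\i\Rset\setminus\{0\}$, then the \emph{amplitudes} $c_j^\pm(\psi)=\lim_{x\to\pm\infty}\e^{\nu_j|x|}\psi_j(x)$ exist and depend continuously on $(\nu_j,f)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\nu_j\ne0$, no nonzero combination of $\e^{\pm\nu_jx}$ satisfies both conditions \eqref{eqn:rad}.
Therefore
\[
\psi_j(x)=\frac1{2\nu_j}\int_\Rset\e^{-\nu_j|x-y|}f_j(y)\,\d y.
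\]
Part (i) follows from Young's inequality.
In part (ii), $c_j^\pm=(2\nu_j)^{-1}\int_\Rset\e^{\pm\nu_jy}f_j\,\d y$.
\end{proof}

\begin{lem}\label{lem:green}
Let $T=T(\lambda,\epsilon)$, and let $\psi,\chi$ be outgoing at $\lambda$, with $T\psi,T\chi\in Y$.
Then
\begin{align}
\langle T\psi,\chi\rangle&=\langle\psi,T\chi\rangle,\label{eqn:sym}\\
\Im\langle T\psi,\psi^*\rangle&=\sum_{j:\,\nu_j\notin\Rset}\Im\nu_j\,\bigl(|c_j^+(\psi)|^2+|c_j^-(\psi)|^2\bigr)&&\text{if }\Re\lambda=0,\label{eqn:flux}\\
\Im\langle T\psi,\psi^*\rangle&=-\Re\lambda\,\langle\Sigma\psi,\psi^*\rangle&&\text{if }\Re\lambda>0.\label{eqn:krein}
\end{align}
\end{lem}

\begin{proof}
Integrate by parts on $[-L,L]$ and let $L\to\infty$.
By \eqref{eqn:rad}, the boundary term $[\psi,\chi]$ tends to zero, which gives \eqref{eqn:sym}.
Likewise,
\[
\Im\int_{-L}^LT\psi\cdot\psi^*\,\d x
=\sum_{j,\pm}\Im\nu_j\,|\psi_j(\pm L)|^2-\Re\lambda\int_{-L}^L\Sigma\psi\cdot\psi^*\,\d x+o(1),
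\]
and Lemma~\ref{lem:free} gives the other two identities.
\end{proof}

On $\Pi$ we have $\Im\nu_1,\Im\nu_3\le0\le\Im\nu_2,\Im\nu_4$.
Moreover, $\nu_1,\nu_3$ are real on the upper half of the imaginary axis, and $\nu_2,\nu_4$ are real on the lower half.
So all terms of the flux \eqref{eqn:flux} have the same sign:
\begin{align}
\Im\lambda\cdot\Im\nu_j(\lambda)\ge0\qquad(\lambda\in\i\Rset,\ 1\le j\le4).
\label{eqn:sign}
\end{align}

\subsection{Fredholm Alternative}

\begin{lem}\label{lem:fred}
Let $w=O(\e^{-2\rho|x|})$ be continuous, and consider
\begin{align}
T(\lambda,\epsilon)\psi+\langle\psi,w\rangle w=f.
\label{eqn:mod}
\end{align}
Suppose that for $f=0$ and $(\lambda,\epsilon)=(\lambda_0,0)$ the only outgoing solution is zero.
Then for $\lambda\in\Pi$ near $\lambda_0$, small $\epsilon\ge0$, and $f\in Y$, there is a unique outgoing solution $\psi=R(\lambda,\epsilon)f$.
The operator $R(\lambda,\epsilon):Y\to X$ is norm continuous in $\lambda$, and it converges in norm to $R(\lambda_0,0)$ as $(\lambda,\epsilon)\to(\lambda_0,0)$.
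\end{lem}

\begin{proof}
The free Green function is singular at $\nu=0$, so we use that of $-\partial_x^2+\nu^2+\delta$, where $\delta$ is the Dirac mass at the origin:
\[
g_\nu(x,y)=\frac12\int_{|x-y|}^{|x|+|y|}\e^{-\nu t}\,\d t+\frac{\e^{-\nu(|x|+|y|)}}{2\nu+1},\qquad\Re\nu\ge0.
\]
It is a multiple of $\e^{-\nu|x|}$ on each of the half lines $\pm x>|y|$, and
\[
|g_\nu|\le1+|y|,\qquad|\partial_xg_\nu|\le2,\qquad|\partial_\nu g_\nu|\le2(1+|x|+|y|)^2.
\]
A solution of $(-\partial_x^2+\nu^2+\delta)k=0$ with $k'\pm\nu k\to0$ at $\pm\infty$ equals $k(0)\e^{-\nu|x|}$ with $(2\nu+1)k(0)=0$, so it vanishes.
Let $G$ be the integral operator with kernel $\diag(g_{\nu_1},\ldots,g_{\nu_4})$.
Adding $\psi(0)\delta$ to both sides of \eqref{eqn:mod}, we find that $\psi\in X$ is an outgoing solution if and only if
\[
\psi-K\psi=Gf,\qquad K\psi:=G\bigl(B_\epsilon\psi-\langle\psi,w\rangle w+\psi(0)\delta\bigr).
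\]
By the first two bounds and the Arzel\`a--Ascoli theorem, $K$ is compact on $X$.
By the third bound, $K$ and $G:Y\to X$ are norm continuous in $\lambda\in\Pi$, and by \eqref{eqn:B}, $K$ differs by $O(\epsilon)$ from its value at $\epsilon=0$.
At $(\lambda_0,0)$ the operator $I-K$ is injective, hence invertible, and so it is invertible nearby.
Take $R=(I-K)^{-1}G$.
\end{proof}


\section{Spectrum of the Bifurcated Solitary Waves}

In Sections~5.1 and 5.2 we assume \textbf{(H1)}.
We take $\lambda\in\Pi$ close to $\lambda_0$ and $\epsilon>0$ small, and limits refer to $(\lambda,\epsilon)\to(\lambda_0,0)$ unless otherwise stated.

\subsection{Reduction to a Scalar Equation}

In case (IV) we have $\nu_4(\lambda_0)^2>s$, so $\varphi\in H^2$ by Lemma~\ref{lem:free}, and $\varphi=O(\e^{-2\rho|x|})$ by the maximum principle.
Put $w=\varphi$ in this case, and $w=\e^{-2\rho|x|}\varphi$ in the others.
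Scale $\varphi$ so that $\langle\varphi,w\rangle=1$.

\begin{lem}\label{lem:red}
There are an outgoing function $\Psi=\Psi(\lambda,\epsilon)$ and a number $h=h(\lambda,\epsilon)$, continuous in $\lambda$, such that
\begin{align}
T(\lambda,\epsilon)\Psi=\i hw,\qquad\langle\Psi,w\rangle=1,\qquad\Psi\to\varphi\ \text{ in }X.
\label{eqn:red}
\end{align}
Equation \eqref{eqn:evp} has a nonzero outgoing solution if and only if $h=0$, and any such solution is a multiple of $\Psi$.
\end{lem}

\begin{proof}
Let $\psi$ be an outgoing solution of \eqref{eqn:mod} with $f=0$ at $(\lambda_0,0)$.
Pairing with $\varphi$ and using \eqref{eqn:sym} gives $\langle\psi,w\rangle=0$.
Then $\psi=c\varphi$ by \textbf{(H1)}, and $c=\langle\psi,w\rangle=0$.
Thus Lemma~\ref{lem:fred} applies, and $R(\lambda_0,0)w=\varphi$.
Setting
\[
\Psi=\frac{Rw}{\langle Rw,w\rangle},\qquad\i h=\frac1{\langle Rw,w\rangle}-1
\]
gives \eqref{eqn:red}.
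An outgoing solution of \eqref{eqn:evp} satisfies $\psi=\langle\psi,w\rangle Rw$, which proves the last assertion.
\end{proof}

Let $P$ be the projection onto the block in which $\varphi$ vanishes: components $1,2$ in cases (III)--(V), and components $3,4$ in case (VI).
In every case, one of the two numbers $\nu_j(\lambda_0)$ of this block is positive, and the other is nonzero and purely imaginary.
We call the latter $\nu_r$.

\begin{lem}\label{lem:key}
The function $\eta=\epsilon^{-1}P\Psi$ has a limit $\eta_0$ in $X$.
If {\rm\textbf{(H2)}} holds, then
\begin{align}
\Im\lambda_0\cdot\Re h(\lambda,\epsilon)>0\quad\text{for }\lambda\in\i\Rset.
\label{eqn:key}
\end{align}
\end{lem}

\begin{proof}
The projection $P$ commutes with $T(\lambda,0)$, and $Pw=0$.
So \eqref{eqn:red} gives
\[
T(\lambda,0)\eta=f:=\epsilon^{-1}P(B_\epsilon-B_0)\Psi,\qquad\langle\eta,w\rangle=0,
\]
whence $\eta=R(\lambda,0)f$.
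By \eqref{eqn:B}, $f\to PW\varphi=W\varphi$ in $Y$.
Thus $\eta$ converges in $X$ to a function $\eta_0=P\eta_0$ that is outgoing at $\lambda_0$ and solves $T(\lambda_0,0)\eta_0=W\varphi$.

Suppose that $c_r^+(\eta_0)=c_r^-(\eta_0)=0$.
Then $\eta_0$ and $\eta_0'$ vanish at $\pm\infty$ by Lemma~\ref{lem:free} and \eqref{eqn:rad}.
The solution $\chi$ in \textbf{(H2)} is bounded, hence so are $\chi''$ and $\chi'$.
Integration by parts then gives $\langle W\varphi,\chi\rangle=\langle\eta_0,T(\lambda_0,0)\chi\rangle=0$, contrary to \textbf{(H2)}.
So one of $c_r^\pm(\eta_0)$ is nonzero.

Now let $\lambda\in\i\Rset$.
Since $-\eta''+N^2\eta=B_0\eta+f$ converges in $Y$, Lemma~\ref{lem:free}\,(ii) shows that one of $c_r^\pm(\Psi)=\epsilon c_r^\pm(\eta)$ is also nonzero.
By \eqref{eqn:red}, $\Re h=\Im\langle T\Psi,\Psi^*\rangle$.
Hence \eqref{eqn:key} follows from \eqref{eqn:flux} and \eqref{eqn:sign}.
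\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the Poincar\'e--Miranda theorem \cite{Mi40} in the plane.
It says that a continuous complex function on a closed rectangle has a zero if its real part is $\le0$ on the left side and $\ge0$ on the right side, and its imaginary part is $\le0$ on the bottom and $\ge0$ on the top.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By \eqref{eqn:key}, $h$ has no zero on the imaginary axis, so Lemma~\ref{lem:red} applies.

(ii) Here $w=\varphi$ and $\Sigma\varphi=-\varphi$, so that
\[
T(\lambda,\epsilon)\varphi=\i(\lambda-\lambda_0)\varphi-(B_\epsilon-B_0)\varphi.
\]
Since $\varphi\in H^2$, it is outgoing at every $\lambda$.
By \eqref{eqn:red} and \eqref{eqn:sym}, $\i h=\langle\Psi,T(\lambda,\epsilon)\varphi\rangle$.
As $W\varphi=PW\varphi$, this means
\begin{align}
h=\lambda-\lambda_0+\i\epsilon^2\langle\eta,W\varphi\rangle+\i\langle\Psi,(B_\epsilon-B_0-\epsilon W)\varphi\rangle.
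\label{eqn:h}
\end{align}
Both $\eta$ and $\Psi$ are bounded in $X$, so $|h-(\lambda-\lambda_0)|\le C_0\epsilon^2$ for a constant $C_0>0$.
Consider the rectangle
\[
0\le\Re\lambda\le C_0\epsilon^2,\qquad|\Im(\lambda-\lambda_0)|\le C_0\epsilon^2.
\]
The last estimate gives the required signs on the right side, the top, and the bottom.
On the left side $\Re h<0$ by \eqref{eqn:key}, because $\Im\lambda_0<0$.
Hence $h$ has a zero in the rectangle, and this zero has $\Re\lambda>0$.
By Lemma~\ref{lem:free}\,(i), the corresponding $\Psi$ is an eigenfunction.

(iii) Suppose the assertion fails.
By the symmetry $\lambda\mapsto-\lambda^*$, there is a sequence $(\lambda,\epsilon)\to(\lambda_0,0)$ with $\Re\lambda>0$ along which $T(\lambda,\epsilon)\Psi=0$.
By \eqref{eqn:krein},
\[
\|\Psi_2\|^2+\|\Psi_4\|^2=\|\Psi_1\|^2+\|\Psi_3\|^2.
\]
Since $\Im\lambda_0>0$, the numbers $\nu_1(\lambda_0)$ and $\nu_3(\lambda_0)$ are positive.
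As $B_\epsilon\Psi\to B_0\varphi$ in $Y$, Lemma~\ref{lem:free}\,(i) shows that $\Psi_1\to\varphi_1$ and $\Psi_3\to\varphi_3$ in $L^2$.
Fatou's lemma now yields
\[
\|\varphi_2\|^2+\|\varphi_4\|^2\le\|\varphi_1\|^2+\|\varphi_3\|^2<\infty.
\]
In cases (III) and (V) this forces $\varphi=0$, and in case (VI) it forces $\varphi_2\in L^2$.
Either conclusion contradicts \textbf{(H1)}.
\end{proof}

\begin{rmk}
The golden rule, although not needed above, follows at once.
The last pairing in \eqref{eqn:h} is real up to $o(\epsilon^2)$, and $\Im\langle\eta_0,W\varphi\rangle=-\Im\langle T(\lambda_0,0)\eta_0,\eta_0^*\rangle$.
So by \eqref{eqn:flux} the eigenvalue in part {\rm(ii)} satisfies
\[
\Re\lambda=|\nu_1(\lambda_0)|\bigl(|c_1^+(\eta_0)|^2+|c_1^-(\eta_0)|^2\bigr)\epsilon^2+o(\epsilon^2).
\]
\end{rmk}

\subsection{Proof of Corollary~\ref{cor:YY}}

It only remains to translate the hypotheses.

\begin{proof}[Proof of Corollary~\ref{cor:YY}]
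Let $\lambda\in\Pi$.
The Wronskian is a nondegenerate skew form on the eight-dimensional solution space of \eqref{eqn:evp}.
It vanishes on the subspace of solutions that are bounded and satisfy \eqref{eqn:rad} at $+\infty$.
This subspace therefore has dimension at most four, so the four independent solutions $\psi_j^+$ span it.
The same holds at $-\infty$, and for each subsystem when $\epsilon=0$.
Consequently, the dimension of the space of outgoing solutions is the corank of the matrix that defines the corresponding Evans function.
In particular, Theorem~\ref{thm:main}\,(i) excludes a resonance pole at $\lambda_0$.
So it suffices to verify \textbf{(H1)} and \textbf{(H2)}.

In parts (i)--(iii), the outgoing solutions at $(\lambda_0,0)$ are the multiples of $\varphi=\psi_4^-$, which is real because $\nu_4$ is real.
Let $(j,k)=(2,1)$ in parts (i) and (iii), and $(j,k)=(1,2)$ in part (ii).
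Then $\chi=\psi_j^-$ is bounded at $-\infty$, and $\langle W\varphi,\chi\rangle=\mathcal I_j\ne0$.
The solutions $\psi$ of (A) with $[\psi,\psi_k^+]=0$ form a three-dimensional space.
It contains the independent solutions $\psi_k^+$, $\psi_j^+$, and $(\psi_j^+)^*$, all of which are bounded at $+\infty$.
By \eqref{eqn:normal}, $\chi$ is a combination of these, so it is bounded on $\Rset$.

In part (iv), a determinant with a simple zero comes from a matrix of corank one.
Hence the outgoing solutions at $(\lambda_0,0)$ form a line.
The solution $(\hat p,\hat q,0,0)$ has limits at $\pm\infty$ and a bounded second derivative, so its first derivative tends to zero.
Since $\nu_2=0$, it is outgoing and spans this line.
Its conjugate is also outgoing, so a multiple $\varphi$ of it is real, and $\varphi_2\notin L^2$.
As $\nu_4\notin\Rset$, the solution $\chi=\psi_4^-$ is a combination of $\psi_4^+$ and $(\psi_4^+)^*$, and is therefore bounded.
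Finally, $\langle W\varphi,\chi\rangle$ is a nonzero multiple of $\mathcal I_2$.
The assertions at $-\i\omega$ follow from the symmetry $\lambda\mapsto\lambda^*$, which preserves outgoing solutions.
\end{proof}


\section{Example: The Cubic Nonlinearity}

Let $F=\frac12\zeta_1^2+\beta_1\zeta_1\zeta_2+\frac12\beta_2\zeta_2^2$ and $\omega=1$.
We write $S=\sech x$ and $z=\tanh x$, so that $U_0=\sqrt2\,S$.
Fix an integer $\ell\ge1$ and put
\[
\kappa=\sqrt s+\ell,\qquad\beta_1=\tfrac12\kappa(\kappa+1)+\mu.
\]
We use the following classical fact (see Section~23, Problem~5 of \cite{LaLi77}; for $\nu=0$ the equation is Legendre's).
For $\nu\ge0$, the equation
\begin{align}
-p''+\nu^2p-\kappa(\kappa+1)S^2p=0
\label{eqn:PT}
\end{align}
has a nonzero bounded solution if and only if $n=\kappa-\nu$ is a nonnegative integer.
By Rodrigues' formula, this solution is a multiple of $S^{-\nu}\partial_z^n(1-z^2)^\kappa$.
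Thus \textbf{(A1)}--\textbf{(A3)} hold with $V_1=S^{-\sqrt s}\partial_z^\ell(1-z^2)^\kappa$, and $\bar a_2=-\|U_0V_1\|^2\ne0$.

\begin{thm}[cf.\ Theorem~7.11\,(ii) of \cite{YaYa20}]\label{thm:cubic}
Suppose that $2s-\kappa^2\ne(\kappa-n)^2$ for every integer $n\in[0,\kappa]$.
Then for small $\epsilon>0$, $\mathscr L_\epsilon$ has an eigenvalue $\lambda=-\i\ell(2\sqrt s+\ell)+O(\epsilon^2)$ with $\Re\lambda>0$.
\end{thm}

With $k=\ell-n$, the excluded values are $\sqrt s=-(\ell^2+k^2)/(2\ell+2k)$ for integers $k$ with $-(1+\sqrt2)\ell\le k<-\ell$.
They are the same as in \cite{YaYa20}.

\begin{proof}
Put $\Lambda=\kappa^2-s=\ell(2\sqrt s+\ell)>1$, $\xi=\sqrt{\Lambda-1}$, and $\lambda_0=-\i\Lambda$.
Then
\[
\nu_1=-\i\xi,\qquad\nu_2=\sqrt{1+\Lambda},\qquad\nu_3^2=2s-\kappa^2,\qquad\nu_4=\kappa.
\]

We first check \textbf{(H1)}, case (IV).
Subsystems (B) and (C) are \eqref{eqn:PT} with $\nu=\nu_4$ and $\nu=\nu_3$.
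The outgoing solutions of (B) are the multiples of $\varphi_4=S^\kappa$.
If $\nu_3$ is real, then (C) has no nonzero bounded solution by hypothesis.
If it is not, then an outgoing solution of (C) tends to zero by \eqref{eqn:flux}, and it vanishes because it is a combination of $\psi_3^+$ and $(\psi_3^+)^*$.
Subsystem (A) has Kaup's basis of solutions \cite{Ka90},
\[
\e^{\nu x}\bigl((\nu-z)^2,\,-S^2\bigr)\quad(\nu=\pm\nu_1),\qquad
\e^{\nu x}\bigl(-S^2,\,(\nu-z)^2\bigr)\quad(\nu=\pm\nu_2).
\]
Condition \eqref{eqn:rad} at $+\infty$ removes the two with the upper sign, and at $-\infty$ it removes the other two.
Thus \textbf{(H1)} holds.

For \textbf{(H2)} we take $\chi=(p,q,0,0)$, where $(p,q)$ is the first of these solutions with $\nu=\i\xi$.
Put $g=\e^{\i\xi x}S$ and $m=S^\kappa V_1$.
Then $S(p+q)=g''$, so $\langle W\varphi,\chi\rangle$ is a nonzero multiple of $\langle m,g''\rangle$.
Differentiation and the equation for $V_1$ give
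\[
g''+2zg'+\Lambda g=0,\qquad m''+2\kappa(zm)'+\Lambda m=0.
\]
Pairing the second equation with $g$ and using the first, we obtain
\[
0=\langle m,g''-2\kappa zg'+\Lambda g\rangle=(1+\kappa)\langle m,g''+\Lambda g\rangle.
\]
It is therefore enough to show that $\langle m,g\rangle\ne0$.
With $\alpha=(\ell-1+\i\xi)/2$, we have
\[
\langle m,g\rangle=\int_{-1}^1(1+z)^\alpha(1-z)^{\alpha^*}\,\partial_z^\ell(1-z^2)^\kappa\,\d z.
\]
Since $\alpha+\alpha^*=\ell-1$, all terms of Leibniz' formula for the $\ell$th derivative of $(1+z)^\alpha(1-z)^{\alpha^*}$ carry the same factor $A=\alpha(\alpha-1)\cdots(\alpha-\ell+1)$.
By the binomial theorem, this derivative equals $2^\ell A(1+z)^{\alpha-\ell}(1-z)^{\alpha^*-\ell}$.
We integrate by parts $\ell$ times; the boundary terms vanish because $\kappa>\ell$.
Euler's beta integral then gives
\[
\langle m,g\rangle=(-2)^\ell A\,2^{2\sqrt s+\ell}\,\frac{|\Gamma(\sqrt s+\alpha+1)|^2}{\Gamma(2\sqrt s+\ell+1)},
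\]
which is nonzero because $\alpha\notin\Rset$.
Theorem~\ref{thm:main}\,(ii) completes the proof.
\end{proof}


\end{document}
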